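\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}

\title{A stochastic reaction-diffusion equation on the line: phase coexistence in stationary and almost periodic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the scalar reaction-diffusion equation on the real line with a polynomial potential, a bounded smooth external field and additive space-time white noise. When the potential is convex, the equation forgets its past in every field and at every noise intensity. We prove that this happens for no other potential. For each nonconvex potential we construct a stationary ergodic field in which two stationary solutions coexist at all small noise intensities. We also obtain an almost periodic field with two solutions defined for all times. The proof uses the Feynman-Kac formula to make the equation execute sorting networks, and shows that these networks can correct errors without negating or exchanging bits.
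\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
\frac{\partial u}{\partial t}=\frac12\frac{\partial^2u}{\partial x^2}+b(u)+f(t,x)+\varepsilon\dot W(t,x),\qquad t,x\in\R,
\end{equation}
where $\dot W$ is a space-time white noise, $\varepsilon>0$, and $f$ is a \emph{field}, by which we mean a bounded smooth function on $\R^2$. The drift $b$ is minus the derivative of a confining polynomial potential. The main example is the Allen-Cahn drift $b(u)=u-u^3$.

We say that (\ref{eq}) has \emph{one phase} if almost surely it has exactly one solution defined on all of $\R^2$. This is the ``one force, one solution'' principle of \cite{ekms}. When it fails, the equation carries information from the infinitely remote past, although the noise acts at every point. One-dimensional systems are generally expected to have one phase. The related results fall into three groups.

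\begin{itemize}
\item[(i)] On bounded domains, the comparison principle turns unique ergodicity into synchronization of solutions; see Chueshov and Scheutzow \cite{cs} and Flandoli, Gess and Scheutzow \cite{fgs}. Butkovsky and Scheutzow \cite{bs} used it to prove ergodicity with very degenerate noise. Nonconvex potentials are allowed in these works.

\item[(ii)] On the line and for $f=0$, Equation (\ref{eq}) is the reversible dynamics of the $P(\phi)_1$ measure; see Iwata \cite{iwata}. For its lattice version, Zegarli\'nski \cite{zeg} proved convergence to a unique equilibrium without convexity. Uniqueness of the invariant measure for multiplicative white noise was recently proved by Shang, Zhai and Zhang \cite{szz} when the drift is dissipative; see also \cite{at}.

\item[(iii)] For spin systems on $\Z$ the question is known as the positive rates problem. Gray \cite{gray} proved uniqueness of the invariant measure for attractive nearest neighbor rates which are positive and periodic. Cirel'son \cite{tsi} constructed a nonhomogeneous noisy automaton which stores a bit forever, and G\'acs \cite{gacs} a homogeneous one.
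\end{itemize}

These results leave open whether (\ref{eq}) has one phase in every field. The counterexamples in (iii) do not transfer to it, because they rely on rules which are not monotone or which let bits pass each other. A scalar equation cannot negate a bit, by the comparison principle. It cannot exchange two bits either, since by Sturm's theorem \cite{ang} a difference of two solutions with sign pattern $(+,-)$ never acquires the pattern $(-,+)$. In both respects (\ref{eq}) behaves like the systems in Gray's theorem.

We show that the answer is nevertheless negative, and we determine the potentials for which it is. \emph{Equation (\ref{eq}) has one phase for all $f$ and $\varepsilon$ if and only if the potential is convex.} For every nonconvex potential there is a stationary ergodic field in which two stationary solutions coexist for all small $\varepsilon$ (Theorem \ref{stat}). For each small $\varepsilon$, uniqueness also fails in some almost periodic field (Theorem \ref{ap}). We know of no earlier example of phase coexistence for a scalar equation on the line with nondegenerate white noise.

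The proof has three ingredients. The first is the Feynman-Kac formula for the difference between the solution and a spatially constant trajectory. It shows that a suitable field makes the equation take a Gaussian average of its data and compare it with a prescribed threshold, as in the scheme of Merriman, Bence and Osher \cite{mbo}. This produces the minimum and the maximum of two neighboring bits. The second is a circuit of such gates which simulates one of them and tolerates a fault. The point is that a \emph{sorted} word can be permuted arbitrarily by minima and maxima. Iterating the simulation is the standard concatenation argument \cite{tsi,agp}. The third ingredient, needed only for almost periodicity, halves the amplitude of the part of the field which selects the gates.

Section 2 contains preliminaries and the convex case. Section 3 gives the threshold operation, and Section 4 the circuits. The main theorems are proved in Sections 5 and 6.

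Our fields depend on both $t$ and $x$. We do not decide whether coexistence can occur in a periodic field, or for $f=0$ with a nondegenerate multiplicative noise.

\section{Preliminaries}

\subsection{Entire solutions}

The following condition is assumed throughout.

\medskip\noindent
\textbf{(H1)} $b$ is a polynomial of odd degree $m\ge3$ with negative leading coefficient.

\medskip
Put $K=\sup b'$. There is $c>0$ such that
\begin{equation}\label{onesided}
b(z)-b(z')\le K(z-z')-c(z-z')^m,\qquad z\ge z'.
\end{equation}
Indeed, $s\mapsto K-b'(z'+s(z-z'))$ is a nonnegative polynomial of degree at most $m-1$. Its integral over $[0,1]$ is therefore at least a constant times its coefficient of $s^{m-1}$.

Let $\Gamma_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$ and $P_t\psi=\Gamma_t*\psi$. For a closed rectangle $Q$ set
\[
Z^Q(t,x)=\int_{Q\cap\{s<t\}}e^{-(t-s)}\Gamma_{t-s}(x-y)\,W(ds,dy).
\]
This random field is locally H\"older continuous. A \emph{solution on $Q$} is a continuous function $u$ on $Q$ which satisfies (\ref{eq}) in the interior, in the sense of distributions. Equivalently, with $\zeta=\varepsilon Z^Q$, the function $v=u-\zeta$ is a classical solution of
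\begin{equation}\label{veq}
v_t=\tfrac12v_{xx}+b(v+\zeta)+\zeta+f.
\end{equation}
Thus the set of solutions on $Q$ depends only on the restrictions of $f$ and $W$ to $Q$. An \emph{entire solution} is a function on $\R^2$ which is a solution on every rectangle. We use the maximum principles, interior estimates and solvability of the Dirichlet problem from \cite{lieb}.

\begin{lemma}\label{apriori}
\begin{itemize}
\item[(1)] If $v$ solves (\ref{veq}) on $[t-1,t]\times[x-1,x+1]$, and $|\zeta|,|f|\le L$ there, then $|v(t,x)|\le C(L)$.
\item[(2)] Two solutions $u,u'$ on $[s,\infty)\times\R$ which agree at time $s$ are equal. If $K\le0$, any two solutions satisfy $|u-u'|\le C(t-s)^{-1/(m-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) On $(0,1]\times(-1,1)$ the function $\varphi=A(t^{-1}+(1-x^2)^{-2})$ satisfies $\varphi\ge A$ and $\varphi_t-\frac12\varphi_{xx}\ge-15\varphi^2/A$. For large $A=A(L)$ it is a supersolution of (\ref{veq}), and $-\varphi$ is a subsolution. Both are infinite on the parabolic boundary.

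(2) By (\ref{onesided}), the function $w=e^{-K^+(t-s)}(u-u')$ satisfies $w_t\le\frac12w_{xx}-cw^m$ where it is positive. Let $\alpha=2/(m-1)$. For a large $A$ independent of $r$, the function $Ar^\alpha(r^2-x^2)^{-\alpha}$ is a supersolution on $(-r,r)$. So is its sum with $(c(m-1)(t-s))^{-1/(m-1)}$. Compare $w$ with these functions, let $r\to\infty$, and interchange $u$ and $u'$.
\end{proof}

Part (2) shows that for a convex potential there is at most one entire solution, whatever $f$ and $\varepsilon$ are. Part (1) and interior estimates give a compactness property. Suppose $u_k$ are solutions on rectangles exhausting $\R^2$, for fields which converge locally uniformly to $f$. Then a subsequence converges locally uniformly to an entire solution for $f$.

Let $\overline u_Q$ and $\underline u_Q$ be the supremum and infimum of all solutions on $Q$. By comparison, they are the monotone limits of the solutions with $v=\pm k$ on the parabolic boundary, as $k\to\infty$. Hence they are adapted, measurable with respect to the noise in $Q$, and nondecreasing in $f$. Enlarging $Q$ decreases $\overline u_Q$ and increases $\underline u_Q$. As $Q$ increases to $\R^2$, or to a half-plane $\{t\le t_0\}$, we obtain locally uniform limits
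\begin{equation}\label{extremal}
\overline u_Q\downarrow u^+,\qquad \underline u_Q\uparrow u^-.
\end{equation}
These are the maximal and the minimal entire solutions. They are adapted, jointly measurable in $(f,W)$, nondecreasing in $f$, and they commute with translations.

\begin{lemma}\label{zeroone}
For each field, either $u^+\equiv u^-$ almost surely, or $u^+>u^-$ everywhere almost surely.
\end{lemma}

\begin{proof}
The difference $w=u^+-u^-\ge0$ solves a linear heat equation with a continuous potential. If it vanishes at one point, it vanishes at all earlier times by the strong maximum principle, and at all later times by Lemma \ref{apriori}. So the event $\{w\equiv0\}$ equals $\{w(t,0)=0\}$ for every $t$. It belongs to the remote past of $W$, which is trivial.
\end{proof}

\subsection{Feynman-Kac formula}

Let $B$ be a standard Brownian motion. If $w$ is a bounded solution of $w_t=\frac12w_{xx}+Vw+H$ on $[0,S]\times\R$, with $V$ and $H$ bounded and continuous, then (see \cite{freidlin})
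\begin{equation}\label{fk}
w(S,x)=\E\Big[w(0,x+B_S)e^{I_S}+\int_0^SH(S-s,x+B_s)e^{I_s}ds\Big],
\end{equation}
where $I_s=\int_0^sV(S-r,x+B_r)dr$.

Suppose $K\ge0$. Let $u$ be a bounded solution of $u_t=\frac12u_{xx}+b(u)+F$, where the field $F$ is $L$-Lipschitz in $x$. Fix $x$ and let $\xi$ solve $\xi'=b(\xi)+F(t,x)$. We apply (\ref{fk}) to $w=u-\xi$, with $V=(b(u)-b(\xi))/(u-\xi)\le K$. For the positive and negative parts this gives
\begin{equation}\label{ode}
\big(u(S,x)-\xi(S)\big)^\pm\le e^{KS}\Big(\E\big(u(0,x+B_S)-\xi(0)\big)^\pm+LS^{3/2}\Big).
\end{equation}

\section{Threshold dynamics}

From now on the potential is not convex.

\medskip\noindent
\textbf{(H2)} There is $z_0$ with $b'(z_0)>0$.

\medskip
Moving a constant from $b$ to the field, we may assume $b(z_0)=0$. Let $z_-<z_0<z_+$ be the neighboring zeros of $b$. Then $b<0$ on $(z_-,z_0)$ and $b>0$ on $(z_0,z_+)$.

\begin{proposition}\label{step}
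Let $\tau,\beta,L>0$ and $\gamma\in(0,1)$. There exist $\eta\in(0,\frac13(z_+-z_-))$, $\ell,T_0>0$, and $f_0,\kappa\in C_c^\infty(0,T_0)$ with $0\le\kappa\le\beta/2$, having the following properties. Let $\theta:\R\to[-1,2]$ be smooth and $L$-Lipschitz, and let $u$ be a bounded solution on $[0,T_0]\times\R$ of
\begin{equation}\label{det}
u_t=\tfrac12u_{xx}+b(u)+f_0(t)-\kappa(t)\theta(x/\ell).
\end{equation}
\begin{itemize}
\item[(a)] We have $z_--\eta\le u(T_0,\cdot)\le z_++\eta$.
\end{itemize}
If $u(0,\cdot)$ satisfies the same bounds, there is a continuous function $\psi:\R\to[0,1]$, determined by $u(0,\cdot)$ and nondecreasing in it, such that:
\begin{itemize}
\item[(b)] $\psi(y)\ge1-\gamma$ if $u(0,\cdot)\ge z_+-\eta$ on $[\ell(y-\gamma),\ell(y+\gamma)]$, and $\psi(y)\le\gamma$ if $u(0,\cdot)\le z_-+\eta$ there;
\item[(c)] $u(T_0,\ell y)\ge z_+-\eta/2$ if $P_\tau\psi(y)\ge\theta(y)+\gamma$, and $u(T_0,\ell y)\le z_-+\eta/2$ if $P_\tau\psi(y)\le\theta(y)-\gamma$.
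\end{itemize}
\end{proposition}

\begin{proof}
We take $f_0=h'-b(h)$ for a smooth reference trajectory $h(t)$. The three steps treat consecutive time intervals of lengths $S$, $\tau\ell^2$ and $S'$. The constants are chosen in the order $S,\eta,S',\ell$.

\medskip\noindent
\textbf{Step 1}. \emph{Contraction.} Fix $z^*$ so large that $b'(z^*)<0$ and $b(z)-b(z^*)$ has the sign of $z^*-z$ for all $z$. Let $h=z_-$ near $t=0$ and $h=z^*$ on $[1,S]$. Let $\Psi$ be the time $S$ map of $\xi'=b(\xi)+f_0$. It is increasing and $\Psi(z_-)=z^*$. Set
\[
\rho=\sup_{z\in\R}|\Psi(z)-z^*|,\qquad a=\Psi(z_+)-z^*\in(0,\rho].
\]
By (H1), all trajectories lie in one bounded interval at time $1$. Hence $\rho\to0$ as $S\to\infty$. We take $S$ so large that $\rho$ meets the smallness conditions in Steps 2 and 3, which depend only on $b$, $\gamma$ and $\beta$.

Choose $\eta<\frac13(z_+-z_-)$ such that $|\Psi(z)-\Psi(z_\pm)|\le a\gamma/8$ for $|z-z_\pm|\le\eta$. Put
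\[
\tilde\psi(y)=a^{-1}\big(u(S,\ell y)-z^*\big),\qquad \psi=(\tilde\psi\vee0)\wedge1.
\]
Comparison with spatially constant solutions gives $|u(S,\cdot)-z^*|\le\rho$ in all cases. If $z_--\eta\le u(0,\cdot)\le z_++\eta$, it also gives $|\tilde\psi-\psi|\le\gamma/8$. The function $\psi$ is nondecreasing in $u(0,\cdot)$. Property (b) follows for large $\ell$ from (\ref{ode}) with $\xi(0)=z_\pm\mp\eta$, because the right-hand side is at most $e^{KS}(z_+-z_-)\PP(|B_S|>\gamma\ell)$.

\medskip\noindent
\textbf{Step 2}. \emph{Averaging.} Put $t_2=S+\tau\ell^2$. On $[S,t_2]$ we let $h$ stay at $z^*$, then move to $z_0$ in unit time along a fixed path, and then stay at $z_0$. Since $b'(z^*)<0<b'(z_0)$, for large $\ell$ the time of the move can be chosen so that
\[
J(t)=\exp\int_S^tb'(h(s))ds
\]
satisfies $J(t_2)=1$. Then $J\le e^K$ and
\[
\int_S^{t_2}J(t)dt\le C_0:=|b'(z^*)|^{-1}+e^K+b'(z_0)^{-1}.
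\]
The function $w=u-h$ solves $w_t=\frac12w_{xx}+(b'(h)+V)w$, where $|V|\le C_1|w|$ as long as $|w|\le1$. Suppose $2\rho e^K\le1$ and $e^{2C_0C_1\rho}<2$. While $\|w(t)\|_\infty\le2\rho J(t)$, we have $\int\|V\|_\infty dt\le2C_0C_1\rho$, and (\ref{fk}) gives the strict inequality $\|w(t)\|_\infty<2\rho J(t)$. By continuity these bounds hold up to $t_2$. In particular,
\begin{equation}\label{crude}
|u(t_2,\cdot)-z_0|\le2\rho.
\end{equation}
Moreover, (\ref{fk}) yields
\[
u(t_2,\ell y)-z_0=a\,\E\big[\tilde\psi(y+B_{\tau\ell^2}/\ell)\,e^I\big],\qquad |I|\le2C_0C_1\rho.
\]
Therefore, if $|\tilde\psi-\psi|\le\gamma/8$ and $\rho$ is small enough,
\begin{equation}\label{linear}
|u(t_2,\ell y)-z_0-aP_\tau\psi(y)|\le a\gamma/2.
\end{equation}

\medskip\noindent
\textbf{Step 3}. \emph{Decision.} After $t_2$ we keep $h=z_0$, so $f_0=0$. Fix a nonnegative $\kappa_0\in C_c^\infty(0,1)$ with $\int e^{-b'(z_0)t}\kappa_0(t)dt=1$, and let $\kappa(t)=a\kappa_0(t-t_2)$. For small $\rho$ we have $\kappa\le\beta/2$.

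Consider $\xi'=b(\xi)-a\kappa_0(t)\vartheta$ with $\vartheta\in[-1,2]$. If $\rho$ is small and $|\xi(0)-z_0|\le2\rho$, then $\xi$ stays in $(z_-,z_+)$ forever. If $\xi(0)=z_0+a\lambda$ with $|\lambda|\le2$, linearization gives
\[
\xi(1)=z_0+ae^{b'(z_0)}(\lambda-\vartheta)+O(a^2).
\]
Thus, for small $\rho$, the inequality $\pm(\lambda-\vartheta)\ge\gamma/2$ implies $\pm(\xi(1)-z_0)\ge a\gamma/4$. Choose $S'>1$ such that this in turn implies $|\xi(S')-z_\pm|\le\eta/4$, and put $T_0=t_2+S'$.

Apply (\ref{ode}) on $[t_2,T_0]$ at $x=\ell y$, with $\vartheta=\theta(y)$. For (a), take $\xi(0)=z_0\pm2\rho$ and use (\ref{crude}). For (c), take $\xi(0)=z_0+a(P_\tau\psi(y)\mp\gamma/2)$ and use (\ref{linear}). Since $P_\tau\psi$ is $\tau^{-1/2}$-Lipschitz and $\theta$ is $L$-Lipschitz, the relevant right-hand side in (\ref{ode}) is $O(1/\ell)$, uniformly in $u$, $\theta$ and $y$. It is below $\eta/4$ for large $\ell$.
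\end{proof}

\section{Noisy circuits}

\subsection{Gates and fields}

Our circuits act on bits carried by wires indexed by $\Z$. The one-wire gates are the constants $0$ and $1$ and the identity $I$. On two adjacent wires we have the four gates
\[
(x,y)\mapsto(g_1(x,y),g_2(x,y)),\qquad g_1,g_2\in\{\wedge,\vee\}.
\]
These seven gates are called \emph{ordinary}, and $(\wedge,\vee)$ and $(\vee,\wedge)$ are called \emph{comparators}. There is one more two-wire gate, the \emph{tie-break}, which is used only in Section 6. It copies its left input, and consults the right input when the left one is ambiguous. A \emph{letter} is a one-wire gate, or the left or right half of a two-wire gate.

Fix $\tau$ so small that
\begin{equation}\label{tau}
\sum_{|k|\ge3}\Gamma_\tau(k/4)\le\tfrac1{10}\Gamma_\tau(1/4),\qquad
\sum_{|k|\ge5}\Gamma_\tau(k/4)\le\tfrac1{10}\Gamma_\tau(3/4).
\end{equation}
Let $r\in(0,1/20)$ be small, depending only on $\tau$, and put
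\[
\gamma=r^2,\qquad w_1=2r\Gamma_\tau(1/4),\qquad w_2=2r\Gamma_\tau(3/4).
\]
Note that $w_1\ge10w_2$. Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $[-r,r]$ and vanishes outside $[-r-\gamma,r+\gamma]$. The \emph{profile with center $c$ and threshold $\lambda$} is the function $\theta(y)=2-(2-\lambda)\chi(y-c)$ on $[0,1]$.

Each letter is given two profiles. The first has center $1/2$ for a one-wire gate, $3/4$ for a left half and $1/4$ for a right half. Its threshold depends on the output which the letter computes:
\[
\begin{array}{c|cccccc}
\text{output}&0&1&I&\vee&\wedge&\text{tie-break}\\ \hline
\lambda&2&-1&w_1/2&w_2/2&w_1+w_2/2&(w_1+w_2)/2
\end{array}
\]
The second profile has center $1/2$ and threshold $w_1/2$ for every letter.

Fix $\beta>0$ and apply Proposition \ref{step}, with $L$ a common Lipschitz constant of the profiles. Put $T=2T_0$. For a letter $\alpha$, let $f^\alpha$ be the function on $[0,T]\times[0,\ell]$ obtained by applying the forcing of (\ref{det}) with the first profile and then with the second. Let $\F$ be the set of functions on $\R^2$ whose restriction to each rectangle $[nT,(n+1)T]\times[i\ell,(i+1)\ell]$ is a translate of a convex combination of the $f^\alpha$. These functions are fields, with uniformly bounded derivatives of each order. The set $\F$ is compact for locally uniform convergence. Each of its elements is within $\beta$ of a periodic function of $t$ alone.

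We shall realize the same gates on larger and larger scales, so we record the properties that are needed. The state of a wire need not be close to either bit. For this reason it has a lower reading $X$ and an upper reading $Y$.

\begin{definition}\label{machine}
A \emph{machine} $\M$ consists of the following data.
\begin{itemize}
\item Integer multiples $T',\ell'$ of $T,\ell$. The \emph{cell} in layer $n$ on wire $i$ is $Q_{n,i}=[nT',(n+1)T']\times[i\ell',(i+1)\ell']$.
\item For each letter $\alpha$, a function $f^\alpha$ on $Q_{0,0}$ which is the restriction of an element of $\F$, with $f^1\ge f^0$. A field \emph{contains} a gate, placed on one cell or on two adjacent cells, if it agrees there with the translates of the corresponding $f^\alpha$.
\item Nondecreasing maps $X,Y:C([0,\ell'])\to\{0,1\}$ such that $\{X=1\}$ and $\{Y=0\}$ are open. Applied to a solution at the initial and final times of a cell, they give readings $X_\inn,Y_\inn$ and $X_\out,Y_\out$.
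\item A number $R$ and, for each placed gate, two events, called \emph{faulty} and \emph{flawed}. They depend only on the noise within distance $R$ of the cells of the gate, in the maximum norm.
\end{itemize}
It is a \emph{$(p,q)$-machine} if any $k$ gates on distinct cells are all faulty with probability at most $p^k$, each gate is flawed with probability at most $q$, and the following holds almost surely for every placed gate, every $f\in\F$ containing it and every entire solution $u$ for $f$.
\begin{itemize}
\item[(M1)] If the gate $g$ is ordinary and not faulty, then $X_\out\ge g(X_\inn)$ and $Y_\out\le g(Y_\inn)$.
\item[(M2)] If it is an identity on $Q_{n,i}$ and is not flawed, then $u((n+1)T',i\ell'+\ell/2)$ is at least $z_+-\eta$ when $X_\inn=1$, and at most $z_-+\eta$ when $Y_\inn=0$.
\item[(M3)] If it is a tie-break and is not flawed, then $X_\out\ge X_\inn$ and $Y_\out\le Y_\inn$ on the left wire. Moreover, let $u'\le u$ be an entire solution for a field $f'\in\F$ which also contains the gate. If $X_\inn(u)=1$ and $Y_\inn(u')=0$ on the right wire, then $X_\out(u)=1$ or $Y_\out(u')=0$ on the left wire.
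\end{itemize}
\end{definition}

Among $k$ gates on distinct cells one can select at least $k/C$ whose fault events are independent, where $C$ depends only on an upper bound for $R/T'$ and $R/\ell'$. Hence
\begin{equation}\label{marginal}
\text{if each fault has probability at most }p^C,\text{ then the bound }p^k\text{ holds.}
\end{equation}

\begin{proposition}\label{base}
For each $p>0$ and all sufficiently small $\varepsilon$, the functions $f^\alpha$ defined above are the letters of a $(p,p)$-machine with $T'=T$ and $\ell'=\ell$.
\end{proposition}

\begin{proof}
Say that a function is \emph{high at $c$} if it is at least $z_+-\eta$ on $[\ell(c-r),\ell(c+r)]$, and \emph{low at $c$} if it is at most $z_-+\eta$ there. Let $X=1$ mean high at $1/2$, and $Y=0$ mean low at $1/2$, both with strict inequalities.

\medskip\noindent
\textbf{Step 1}. Let $u$ be a bounded entire solution without noise, for $f\in\F$. By Proposition \ref{step}(a), parts (b) and (c) apply on every interval $[kT_0,(k+1)T_0]$. Consider one such interval. Let $\mathcal C\subset\frac14\Z$ be the set of centers of the profiles used in the preceding one. Where $\theta$ was equal to $2$, part (c) gives $u\le z_-+\eta/2$ at time $kT_0$. So by (b), $\psi\le\gamma$ at distance greater than $r+2\gamma$ from $\mathcal C$. Let $\bar\psi(c)$ be the mean of $\psi$ on $[c-r,c+r]$. For $c'\in\frac14\Z$ and $|y-c'|\le r$ we get
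\begin{equation}\label{sum}
P_\tau\psi(y)=2r\sum_{c\in\mathcal C}\Gamma_\tau(c-c')\bar\psi(c)+O(r^2),
\end{equation}
with a constant depending only on $\tau$. By (b), $\bar\psi(c)\ge1-2r$ if $u(kT_0,\cdot)$ is high at $c$, and $\bar\psi(c)\le2r$ if it is low.

In the first half of a layer, $\mathcal C=\Z+\frac12$. The center $c'$ of either half of a two-wire gate is at distance $1/4$ from the center $c_1$ of its own wire, $3/4$ from the center $c_2$ of its partner, and at least $5/4$ from the others. By (\ref{tau}) and (\ref{sum}),
\[
P_\tau\psi(y)=w_1\bar\psi(c_1)+w_2\bar\psi(c_2)+e+O(r^2),\qquad 0\le e\le w_2/10.
\]
In the first half of an identity, and in the second half of any letter, the only point $c_1$ of $\mathcal C$ on the same wire is within $1/4$ of $c'$. All others are at distance at least $3/4$. Then
\[
P_\tau\psi(y)=w\bar\psi(c_1)+e+O(r^2),\qquad w_1\le w=O(r),\quad 0\le e\le w_1/10.
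\]
Compare these expressions with the table. Suppose that the high inputs force the value $1$ for an output of an ordinary gate, or that the low inputs force the value $0$. Then $P_\tau\psi(y)$ lies on the correct side of the threshold, by a margin of at least $\frac25w_2-O(r^2)$. This exceeds $\gamma$ for small $r$. The same is true for the tie-break when its left input is high or low. Applying (c) twice, we see that at the end of the layer the output is high or low as required, with $\eta/2$ in place of $\eta$.

Now let $u\ge u'$ be two such solutions, whose right inputs to a tie-break are high and low respectively. If $\bar\psi(c_1)\ge1/2$ for $u$, then $P_\tau\psi\ge w_1/2+w_2-O(r^2)$, and the left output of $u$ is high. Otherwise $\bar\psi(c_1)<1/2$ for $u'$ as well, by monotonicity. Then $P_\tau\psi\le w_1/2+w_2/10+O(r^2)$ for $u'$, and its left output is low. Again the conclusion holds with $\eta/2$.

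\medskip\noindent
\textbf{Step 2}. There are $R,\delta>0$ with the following property. Let $Q$ be the $R$-neighborhood of a placed gate, and let $\zeta$ be H\"older continuous with $|\zeta|\le\delta$ on $Q$. Then the conclusions of (M1)--(M3) hold for all functions $u=v+\zeta$ with $v$ solving (\ref{veq}) on $Q$.

Otherwise there are counterexamples with $R\to\infty$ and $\delta\to0$. By translating and passing to a subsequence, we may assume that the gate, its input readings and the violated conclusion are fixed. By compactness of $\F$ and Lemma \ref{apriori}(1), we may also assume that the fields and the solutions converge locally uniformly. The limits are bounded entire solutions without noise. Inputs with $X=1$ are high in the limit, inputs with $Y=0$ are low, and order is preserved. Step 1 gives the conclusion for the limits with $\eta/2$. It therefore holds strictly with $\eta$ far along the sequence, which is a contradiction.

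Call the gate both faulty and flawed if $\sup_Q|\varepsilon Z^Q|>\delta$. This event has probability tending to zero with $\varepsilon$, and (\ref{marginal}) completes the proof.
\end{proof}

\subsection{Error correction without crossings}

\begin{lemma}\label{concat}
There are absolute constants $D\ge2$ and $G=256D$ with the following property. Every $(p,q)$-machine $\M$ gives rise to a $(G^2p^2,q+Gp)$-machine $\M_1$ with the same $R$. A cell of $\M_1$ consists of $D$ layers and $128$ wires of $\M$, and each gate of $\M_1$ is a fixed circuit of gates of $\M$, called its gadget.

The gadgets of $I$ and of the ordinary two-wire gates use only gates of these types. If such a gadget has no faulty gate, the inequalities in (M1) hold for the $\M$-readings of each of the $128$ wires forming an output.
\end{lemma}

\begin{proof}
For a block of $128$ wires, let the new lower reading be $1$ if at least $112$ wires have $X=1$. Let the new upper reading be $0$ if at least $112$ wires have $Y=0$.

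\medskip\noindent
\textbf{Step 1}. We use three elementary facts about comparators (see \cite[Section 5.3.4]{knuth} for background). They do not increase the Hamming distance between words. Adjacent comparators can sort any word. Finally, for every permutation there is a circuit of adjacent comparators which applies it to all nondecreasing words. To see this, write the permutation as a product of adjacent transpositions in which no two items are exchanged twice. At each exchange the left item is not larger than the right one, so the gate $(\vee,\wedge)$ performs it.

The gadget of $(g_1,g_2)$ acts on $256$ wires, divided into $16$ groups of $16$ consecutive wires. It has three stages.
\begin{itemize}
\item \emph{Sort} the whole word into nondecreasing order.
\item \emph{Deal}: permute the sorted word so that position $j$ goes to the group $j$ mod $16$.
\item \emph{Vote} in each group of the $k$-th block, $k=1,2$: set all its wires to $1$ if it has at least $\nu$ ones, and to $0$ otherwise. Here $\nu=5$ if $g_k=\vee$, and $\nu=12$ if $g_k=\wedge$.
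\end{itemize}
To vote, sort the group as $x_1\le\dots\le x_{16}$. Then spread $x_{17-\nu}$ to the left with gates $(\vee,\vee)$ and to the right with gates $(\wedge,\wedge)$. Idle wires carry identities.

Suppose the input has $n$ ones and at most one gate returns arbitrary values. Without errors, each group has $\lfloor n/16\rfloor$ or $\lceil n/16\rceil$ ones after dealing. An error in the first two stages changes the dealt word in at most two places. So the number of ones in each group obeys
\[
\begin{array}{c|cccc}
n&\le32&\ge112&\le144&\ge224\\ \hline
\text{ones in a group}&\le4&\ge5&\le11&\ge12
\end{array}
\]
An error in the third stage affects only one group.

By (M1) and monotonicity, the lower readings of a solution dominate the run which starts from its lower input readings and in which faulty gates return zeros. If one input block has lower reading $1$, then $n\ge112$. If both do, then $n\ge224$. Likewise, the upper readings are dominated by the run from the upper input readings in which faulty gates return ones. There $n\le144$ if one block has upper reading $0$, and $n\le32$ if both do. The table shows that at least $112$ wires of each output block satisfy the required inequality if at most one gate is faulty. All of them do if none is.

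The gadget of $I$ is the same on $128$ wires, with $8$ groups and $\nu=5$. A group then has at least $12$ ones if $n\ge112$, and at most $4$ if $n\le16$. The gadget of a constant has that constant in every cell, so $f^1\ge f^0$ is inherited.

\medskip\noindent
\textbf{Step 2}. A bit can be copied to an adjacent wire by writing $0$ there and applying $(\vee,\vee)$. The gadget of the tie-break first applies the gadget of $I$ to both blocks. It then applies the tie-break of $\M$ to the two middle wires, and copies the left output to the whole left block. We pad the nonconstant gadgets with at least one layer of identities, so that all gadgets have the same depth $D$. Each has at most $G$ gates.

Call a new gate faulty if its gadget has at least two faulty gates. A union bound over pairs shows that $k$ new gates on distinct cells are all faulty with probability at most $(G^2p^2)^k$. Step 1 proves (M1).

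Call a new identity flawed if its gadget has a faulty gate or if the last identity on its first wire is flawed. Call a new tie-break flawed if its gadget has a faulty gate or if its inner tie-break is flawed. Other gates are never flawed. These events have probability at most $q+Gp$. When no gate is faulty, the gadget of $I$ transfers a reading $X=1$ or $Y=0$ of a block to each of its wires, and copying transfers it from one wire to the block. Hence (M2) and (M3) follow from the same properties of $\M$.
\end{proof}

Put $p_*=(100G^2)^{-1}$, and let $\varepsilon_0>0$ be such that Proposition \ref{base} holds with $p=p_*$ for $\varepsilon\le\varepsilon_0$. If $\M$ is a $(p,q)$-machine with $p\le p_*$, we write $\M_j$ for the result of applying Lemma \ref{concat} $j$ times. It is a $(p_j,q_j)$-machine with
\begin{equation}\label{pj}
p_j\le100^{-j}p,\qquad q_j\le q+2Gp.
\end{equation}

\section{Reaction-diffusion equation: coexistence in a stationary field}

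\begin{theorem}\label{stat}
Assume (H1) and (H2), and let $\beta>0$. There are $\varepsilon_0,T,\ell>0$, numbers $z_1<z_2$, and a nonempty compact translation invariant set $\mathcal H$ of fields, each within $\beta$ of a periodic function of $t$, such that the following holds for $0<\varepsilon\le\varepsilon_0$.
\begin{itemize}
\item[(1)] For every $f\in\mathcal H$, almost surely $u^+>u^-$ everywhere. Moreover,
\[
\PP\big(u^-(t,x)\le z_1,\ u^+(t,x)\ge z_2\big)\ge9/10
\]
at all points of a translate of the lattice $T\Z\times\ell\Z$.
\item[(2)] There is a stationary ergodic random field $f$ with values in $\mathcal H$, independent of $W$, for which $u^+$ and $u^-$ are space-time stationary solutions of (\ref{eq}) with different laws.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\M$ be the machine of Proposition \ref{base} with $p=p_*$. Put $z_1=z_-+\eta$, $z_2=z_+-\eta$ and $T^{(j)}=D^jT$. Let $F_j$ be the field with the letter $I$ in every cell of $\M_j$. It does not depend on $\varepsilon$. At every level $k\le j$ it consists of identities and ordinary two-wire gates of $\M_k$. Let $\mathcal H$ be the set of all locally uniform limits of translates of $F_j$ along sequences $j\to\infty$. It is nonempty, compact and translation invariant.

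\medskip\noindent
\textbf{Step 1}. Let $F_j^1$ be obtained from $F_j$ by putting the constant $1$ in all cells of layer $-6$ of $\M_j$. Consider its maximal entire solution. Each lower reading of level $j$ at a time in $[-5T^{(j)},T^{(j)}]$ equals $1$, except with probability at most $7p_j$.

A reading of level $k<j$ at time $t$ is the output of a gate in the gadget of some gate $g$ of level $k+1$. The inputs of $g$ come from at most two gates of the preceding layer. These have at most four inputs, read at a time in $[t-2T^{(k+1)},t]$. Suppose that these inputs have lower reading $1$ and that the gadgets involved, at most three, contain no faulty gate. By the last assertion of Lemma \ref{concat}, all wires entering the gadget of $g$ have lower reading $1$. Its gates map ones to ones, so the original reading is $1$.

We iterate this from level $0$, starting at a time in $[0,T^{(j)}]$. The times involved stay above $-4T^{(j)}$, where $F_j^1=F_j$. By (\ref{pj}), a lower reading of level $0$ at such a time vanishes with probability at most
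\begin{equation}\label{level0}
\sum_{k<j}4^k\,3Gp_k+4^j\,7p_j\le5Gp_*\le1/20.
\end{equation}

\medskip\noindent
\textbf{Step 2}. After a translation, any $f\in\mathcal H$ is a limit of fields $F_j(\cdot+n_jT,\cdot+i_j\ell)$ with integers $n_j,i_j$. By periodicity we may take $0\le n_j<D^j$. The same translates of $F_j^1$ also converge to $f$. By (\ref{level0}), with probability at least $19/20$ infinitely many of their maximal solutions are at least $z_2$ at $(0,\ell/2)$. A subsequential limit of those solutions is an entire solution for $f$. Hence
\[
\PP\big(u^+(0,\ell/2)\ge z_2\big)\ge19/20.
\]
The same argument with the constant $0$ and upper readings gives $\PP(u^-(0,\ell/2)\le z_1)\ge19/20$. Both bounds apply to every translate of $f$ by $T\Z\times\ell\Z$. Together with Lemma \ref{zeroone}, this proves (1).

The group $\R^2$ acts continuously on the compact metrizable space $\mathcal H$, so there is an ergodic invariant probability measure. Let $f$ have this law. Since $u^\pm$ commute with translations, they are stationary. Since $u^+(0,0)>u^-(0,0)$ almost surely, their laws differ.
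\end{proof}

\section{Reaction-diffusion equation: coexistence in an almost periodic field}

A field is \emph{periodic} if it is periodic in both $t$ and $x$. A uniform limit of periodic fields is almost periodic in the sense of Bohr.

\begin{theorem}\label{ap}
Assume (H1) and (H2). For every $\varepsilon\in(0,\varepsilon_0]$ there is a field $f$ which is a uniform limit of periodic fields and for which, almost surely, $u^+>u^-$ everywhere.
\end{theorem}

Here $f$ may depend on $\varepsilon$, and we make no claim about a typical element of its hull. For a machine $\M$, let $\F(\M)\subset\F$ be the set of fields whose restriction to each cell is a translate of a convex combination of the letters of $\M$. This set is closed and contains periodic fields. Diameters refer to the supremum norm.

\begin{proof}
If some periodic field in $\F$ has $u^+>u^-$, there is nothing to prove. By Lemma \ref{zeroone} we may therefore assume:

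\medskip\noindent
\textbf{(U)} For every periodic $f\in\F$, almost surely $u^+\equiv u^-$.

\medskip
Start with the machine of Proposition \ref{base} and apply Lemma \ref{halve} below repeatedly. We obtain $(2^{-k}p_*,q^{(k)})$-machines $\M^k$ with $q^{(k)}\le(4G+2)p_*\le1/20$. The sets $\F(\M^k)$ decrease and their diameters tend to zero. Their intersection is thus a single field $f$, which is a uniform limit of periodic fields.

Let $F^k$ have the constant $1$ in the cell $Q_{-2,0}$ of $\M^k$, and identities in all other cells. Then $F^k\to f$ uniformly. By (M1) and (M2), with probability at least $9/10$ every entire solution for $F^k$ is at least $z_+-\eta$ at $(0,\ell/2)$. As in the proof of Theorem \ref{stat}, it follows that $\PP(u^+(0,\ell/2)\ge z_+-\eta)\ge9/10$ for the field $f$. The constant $0$ gives $\PP(u^-(0,\ell/2)\le z_-+\eta)\ge9/10$. Lemma \ref{zeroone} completes the proof.
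\end{proof}

\begin{lemma}\label{halve}
Assume (U). Let $\M$ be a $(p,q)$-machine with $p\le p_*$ and $q\le1/20$. For every $p'\in(0,1)$ there is a $(p',q+2Gp+p')$-machine $\M'$ such that
\[
\F(\M')\subset\F(\M),\qquad \operatorname{diam}\F(\M')\le\tfrac12\operatorname{diam}\F(\M).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}. \emph{Two close fields with different outputs.} For $s\in\{0,\frac12,1\}$ and $c\in\{0,1\}$ define a periodic field $f_{s,c}\in\F(\M)$ as follows. In even layers it has $(1-s)f^0+sf^1$ on the even wires and $f^c$ on the odd wires. In odd layers it has tie-breaks on the pairs $(2i,2i+1)$. Let $X_{s,c}$ and $Y_{s,c}$ be the readings of its unique entire solution at time $0$ on wire $0$.

Since $f^1\ge f^0$, the solution for $f_{1/2,1}$ dominates the solution for $f_{1/2,0}$. By (M1) and (M3),
\begin{gather*}
\PP(X_{1,0}=1)\ge1-p-q,\qquad \PP(Y_{0,1}=0)\ge1-p-q,\\
\PP(X_{1/2,1}=1)+\PP(Y_{1/2,0}=0)\ge1-2p-q\ge0.94.
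\end{gather*}
If $\PP(X_{1/2,1}=1)\ge0.47$, put $(f^{\rm on},f^{\rm off})=(f_{1/2,1},f_{0,1})$. Otherwise put $(f^{\rm on},f^{\rm off})=(f_{1,0},f_{1/2,0})$. Let $\pi_1$ be the probability that $X=1$ for $f^{\rm on}$, and $\pi_0$ the probability that $Y=1$ for $f^{\rm off}$. In both cases
\begin{equation}\label{gap}
\pi_1-\pi_0\ge0.4,\qquad 0\le f^{\rm on}-f^{\rm off}\le\tfrac12\operatorname{diam}\F(\M).
\end{equation}

\medskip\noindent
\textbf{Step 2}. \emph{A switch.} We first define an encoder $E_j$, which fills one cell of $\M_j$. Let $E_0=I$. In $E_{k+1}$, the first wire of $\M_k$ starts with $E_k$, and ordinary gates of $\M_k$ then copy the result to all $128$ wires. We may assume that $D$ is large enough for this. Outside an event of probability at most $p+G\sum_kp_k\le0.03$, the output of $E_j$ has level $j$ readings $X_\out\ge X$ and $Y_\out\le Y$. Here $X,Y$ are the input readings on the first wire of $\M$ in the cell.

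A \emph{trial} is a translate of the following pattern of cells of $\M_j$. The rectangle $Q=Q_{-1,-1}\cup Q_{-1,0}$ carries either $f^{\rm on}$ or $f^{\rm off}$, and the cell $Q_{0,0}$ carries $E_j$. Let $A_1$ be the event that $E_j$ works and that $\underline u_Q$, computed with $f^{\rm on}$, has $X=1$ at time $0$ on wire $0$ of $\M$. Let $A_0$ be the event that $E_j$ works and that $\overline u_Q$, computed with $f^{\rm off}$, has $Y=0$ there.

On $A_1$, a trial which is on has output $X=1$ for every entire solution, whatever the field in $\F$ is outside the trial. On $A_0$, a trial which is off has output $Y=0$. As $j\to\infty$, the rectangle $Q$ increases to $\{t\le0\}$. By (\ref{extremal}), (U) and the openness of $\{X=1\}$ and $\{Y=0\}$, for large $j$ we have
\[
\PP(A_1)\ge\pi_1-0.1,\qquad \PP(A_0^c)\le\pi_0+0.1.
\]
We also take $j$ so large that both sides of a cell exceed $R$.

A \emph{switch} consists of $N$ trials in a row, separated by three unused wires, which are all on or all off. They are followed by ordinary gates of $\M_j$ which bring the outputs together, sort them, and return $1$ if at least $N(\pi_0+\pi_1)/2$ of them are $1$. Events of different trials are independent. By (\ref{gap}) and Hoeffding's inequality, there is an event of probability at most $2e^{-N/50}$, the \emph{failure} of the switch, outside which the following holds if none of these gates is faulty. The output has $X=1$ when the switch is on, and $Y=0$ when it is off.

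\medskip\noindent
\textbf{Step 3}. \emph{The new machine.} By copying, bits of $\M_j$ can be duplicated and moved as long as their order on the line is kept. Divide the wires of $\M_j$ into long blocks of equal length, each holding a bit $x$ on its first wire. The readings of this wire will be the readings of the block.

We perform five rounds, one for each type of two-wire gate. In a round, each block copies $x$ to both of its ends and keeps a copy in the middle. The gate of that type is placed across every boundary between blocks. Let $x^-$ and $x^+$ be the resulting outputs on the first and last wires of the block. Four switches $c_1,\dots,c_4$ are placed in the gaps, and $x$ is replaced by
\[
(x^-\wedge c_1)\vee(x\wedge c_2)\vee c_3\vee(c_4\wedge x^+).
\]
The variables occur in this formula in their order on the line, so ordinary gates can evaluate it. After the five rounds we return $x$ to the first wire and add a layer of identities. One block, over all these layers, is a cell of $\M'$. The number of gates of $\M_j$ in it is bounded in terms of $N$, independently of $j$.

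The letters of $\M'$ differ only in which switches are on. For $I$, only $c_2$ is on in every round. For the left half of a two-wire gate, $c_4$ replaces $c_2$ in the round of that gate. For the right half, $c_1$ does. For the constant $0$ no switch is on, and for the constant $1$ only $c_3$ is on. By (\ref{gap}), we have $f^1\ge f^0$ for $\M'$, and $\F(\M')$ satisfies both assertions of the lemma.

Call a gate of $\M'$ faulty if one of its switches fails or some gate of $\M_j$ lying within its cells is faulty. If it is not faulty, the formula selects the intended bit in every round. Any unselected bit, even an ambiguous one, is removed by a minimum with a switch whose upper reading is $0$. This proves (M1). A fault has probability at most $80e^{-N/50}+C(N)p_j$, and the range $R$ is unchanged. Taking first $N$ and then $j$ large, we obtain the parameter $p'$ from (\ref{marginal}).

Finally, call a new identity flawed if it is faulty or the last identity on its first wire is flawed. Call a new tie-break flawed if it is faulty or the tie-break of $\M_j$ between its two blocks is flawed. Other gates are never flawed. Readings $X=1$ and $Y=0$ pass through the remaining rounds, so (M2) and (M3) follow from the same properties of $\M_j$. By (\ref{pj}), a flaw has probability at most $q+2Gp+p'$.
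\end{proof}

\end{document}
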